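# The exact range of transfer for the Fermat reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the families of smooth functions for which positive first-order sentences with compactly bounded quantifiers transfer from $\mathbb R$ to Giordano's ring of Fermat reals. They are exactly the families whose restrictions to boxes generate a polynomially bounded o-minimal structure. For these families, which include all real analytic functions, we prove a Łoś theorem and find the exact infinitesimal order up to which the Fermat extension commutes with a formula. For arbitrary smooth functions we prove a Łoś theorem for quantifiers over infinitesimal intervals.

## 1. Introduction

### Notation

The ring ${}^\bullet\mathbb R$ of Fermat reals [G1, G2] consists of the germs at $t=0^+$ of the form $\sum c_it^{a_i}+o(t)$, with a finite sum and real $a_i\ge0$, taken modulo $o(t)$. Each $x$ has a unique *canonical representative*
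$$\tilde x(t)=\sum_{i=1}^k c_it^{a_i},\qquad 0\le a_1<\dots<a_k\le1,\quad c_i\ne0 .$$
The ring is totally ordered by the sign of $c_1$. The standard part of $x$ is ${}^\circ x=\tilde x(0)$. Put $v(x)=a_1$ and $v(0)=\infty$; for tuples take the minimum. For $a\ge0$, Giordano's ideal of infinitesimals of order $a$ is $D_a=\{x: v(x)>1/(a+1)\}$. In particular $D_0=\{0\}$.

Smooth means $C^\infty$. A smooth function acts on Fermat points by composition, and we use the same letter for this extension. The following rules are immediate from the definitions, local Lipschitz continuity and Taylor's formula.

* **(V1)** $v(x+y)\ge\min(v(x),v(y))$, with equality if $v(x)\ne v(y)$. Also $v(xy)=v(x)+v(y)$ if this sum is at most $1$, and $xy=0$ otherwise.
* **(V2)** If $v(x-y)>0$ and $f$ is smooth near ${}^\circ x$, then $v(f(x)-f(y))\ge v(x-y)$.
* **(V3)** If $f$ is *flat* at ${}^\circ x$, meaning that its Taylor series there is zero, then $f(x)=0$.

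For $A\subseteq\mathbb R^n$, let ${}^\bullet A$ be the set of Fermat points having a representative with values in $A$ for all small $t\ge0$. For open $U$ we have ${}^\bullet U=\{x:{}^\circ x\in U\}$. A *box* is a product $B=\prod[a_i,b_i]$ of nonempty compact intervals. Then ${}^\bullet B=\{x:a_i\le x_i\le b_i\}$, and the canonical representative of a point of ${}^\bullet B$ lies in $B$ for small $t$.

### Previous results

Giordano [G1] proved two transfer theorems; see also [GKa].

* The *elementary* theorem transfers a single universally quantified identity or inequality between smooth functions.
* The *general transfer theorem* [G1, §10.2] says that ${}^\bullet(-)$ commutes with formulas built from **open** subspaces by intuitionistic connectives and quantifiers. The quantifiers are taken along **open maps with smooth sections**, and there are further separation and topological hypotheses.

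A transfer theorem for sentences was left for future work [G1, §14.3]. Wu [W1] modified the functor on diffeological spaces and removed the separation and topological hypotheses. The predicates are still open sets, so they cannot distinguish infinitely close points.

Existence theorems over ${}^\bullet\mathbb R$ have therefore been proved individually. Examples are linear equations and roots [G1, GKu], and Wu's one-variable intermediate value theorem for functions without flat points [W2]. Wu also observed that the intermediate value property fails for general smooth functions.

We work in finite dimension. We allow equations, inequalities and any alternation of quantifiers, read in classical logic.

### Formulas

Let $\mathcal S$ be any family of smooth real functions on open subsets of Euclidean spaces. A *term* is a composition of members of $\mathcal S$ and real polynomials, on its natural open domain. *Formulas on a box $B$* are generated as follows.

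* $f=0$ and $f\le0$ are formulas on $B$ if the term $f$ is defined on $B$.
* Formulas on $B$ are closed under $\wedge$ and $\vee$.
* If $I$ is a compact interval and $\psi$ is a formula on $B\times I$, then $\exists y\in I\,\psi$ and $\forall y\in I\,\psi$ are formulas on $B$.

A *sentence* is a formula on $\mathbb R^0$. A formula $\varphi$ defines sets $\varphi(\mathbb R)\subseteq B$ and $\varphi({}^\bullet\mathbb R)\subseteq{}^\bullet B$. For the second set, the quantifiers range over ${}^\bullet I$.

As in continuous logic, define the *defect* $d_\varphi:B\to[0,\infty)$. It is $|f|$ for $f=0$ and $\max(f,0)$ for $f\le0$. The operations $\wedge,\forall$ become maxima, and $\vee,\exists$ become minima. By induction, $d_\varphi$ is Lipschitz and its zero set is $\varphi(\mathbb R)$.

Let $\mathbb R_{\mathcal S}$ be the real field expanded by the restrictions of members of $\mathcal S$ to boxes in their domains. Definability always allows real parameters. Call $\mathcal S$ **tame** if $\mathbb R_{\mathcal S}$ is o-minimal and polynomially bounded. The family of all real analytic functions is tame, and so are the quasianalytic Denjoy–Carleman classes of [RSW].

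### New results

**Theorem A.** *For any family $\mathcal S$ of smooth functions, the following are equivalent.*

1. *$\mathcal S$ is tame.*
2. *(Łoś theorem.) For every formula $\varphi$ on a box $B$ and every $x\in{}^\bullet B$,*
$${}^\bullet\mathbb R\models\varphi(x)\iff d_\varphi(\tilde x(t))=o(t).$$
3. *(Transfer.) Every sentence has the same truth value in $\mathbb R$ and in ${}^\bullet\mathbb R$.*
4. *Let $P$ be any finite tuple of terms defined on a product of boxes $B\times W$. If $P(x,w)=0$ has a solution $w\in W$ for every $x\in B$, then it has a solution $w\in{}^\bullet W$ for every $x\in{}^\bullet B$.*

No o-minimality is assumed in (4)⇒(1). Transfer for systems of equations forces it, and thereby forces transfer for every quantifier prefix.

The next theorem gives the form that Giordano's identity ${}^\bullet(\varphi(\mathbb R))=\varphi({}^\bullet\mathbb R)$ takes for closed predicates.

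**Theorem B.** *Let $\mathcal S$ be tame.*

*(a) If $A$ is compact and definable in $\mathbb R_{\mathcal S}$, and $f$ is a tuple of terms defined on $A$, then $f({}^\bullet A)={}^\bullet(f(A))$.*

*(b) Let $\varphi$ be a formula on $B\subseteq\mathbb R^n$ with $A=\varphi(\mathbb R)\neq\emptyset$. There is a least $\lambda_\varphi\ge1$ such that $\operatorname{dist}(\cdot,A)^{\lambda_\varphi}\le C\,d_\varphi$ on $B$ for some $C$. We have ${}^\bullet A\subseteq\varphi({}^\bullet\mathbb R)$, and for real $\lambda\ge1$,*
$$\varphi({}^\bullet\mathbb R)\subseteq{}^\bullet A+(D_{\lambda-1})^n\iff\lambda\ge\lambda_\varphi .$$
*In particular, ${}^\bullet(\varphi(\mathbb R))=\varphi({}^\bullet\mathbb R)$ if and only if $\lambda_\varphi=1$.*

When the bound variables range over infinitesimal intervals, tameness is unnecessary.

**Theorem C.** *Let $\psi(x,y)$ be a quantifier-free formula built from arbitrary smooth functions defined near $(a,b)\in\mathbb R^n\times\mathbb R^m$. For any quantifiers $Q_1,\dots,Q_m$, put*
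$$\varphi(x,r):\quad Q_1u_1\in[-1,1]\ \cdots\ Q_mu_m\in[-1,1]\ \ \psi(x,b+ru).$$
*If $(x,r)\in{}^\bullet\mathbb R^{n+1}$ has standard part $(a,0)$, then*
$${}^\bullet\mathbb R\models\varphi(x,r)\iff d_\varphi(\tilde x(t),\tilde r(t))=o(t)\iff\liminf_{t\to0^+}\frac{d_\varphi(\tilde x(t),\tilde r(t))}{t}=0 .$$

In §6 we use these results to weaken the section hypothesis of the general transfer theorem for manifolds, and to remove it for analytic maps. We also obtain extreme value, Poincaré–Miranda and Brouwer theorems over ${}^\bullet\mathbb R$.

## 2. A field of germs

A *quasianalytic system* $\mathcal Q$ is a system of sheaves of local $\mathbb R$-algebras of smooth functions on the spaces $\mathbb R^n$ with the following properties [N, §1].

* It contains the polynomials.
* It is closed under composition, differentiation, and local inversion of maps with invertible Jacobian.
* If $g\in\mathcal Q(U)$ vanishes on $\{x_i=c\}$, then $g/(x_i-c)\in\mathcal Q(U)$.
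* A member that is flat at a point vanishes near that point.

We use two published results.

**Fact 1** ([RSW]; [N, §5]; see also [RS]). *For a quasianalytic system $\mathcal Q$, the structure $\mathbb R_{\mathcal Q}$ is o-minimal and polynomially bounded. Let $\mathcal L$ consist of the real constants, the ring operations, the reciprocal and roots (set to $0$ where undefined), and the $\mathcal Q$-functions defined near $[-1,1]^n$ (set to $0$ outside that cube). For every definable $h:\mathbb R^n\to\mathbb R$ there is a finite partition of $\mathbb R^n$, given by sign conditions on $\mathcal L$-terms, such that $h$ agrees with an $\mathcal L$-term on each piece.*

**Fact 2** ([M]; see [N, §1]). *The smooth functions that are locally definable in a polynomially bounded o-minimal expansion of the real field form a quasianalytic system.*

Fix a quasianalytic system $\mathcal Q$. Let $O$ be the ring of germs at $0^+$ of the functions
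$$g(t^{b_1},\dots,t^{b_m}),\qquad g\text{ a }\mathcal Q\text{-germ at }0\in\mathbb R^m,\quad b_j>0,$$
and let $H=\bigcup_{c\in\mathbb R}t^cO$. By Taylor's formula, each element of $O$ represents a Fermat real. Every canonical representative belongs to $O$.

The next two lemmas are a version of the classical monomialization argument of Perron and Zariski.

**Lemma 1.** *Any positive reals $b_1,\dots,b_m$ lie in $\mathbb Nc_1+\dots+\mathbb Nc_k$ for some positive, $\mathbb Q$-linearly independent $c_1,\dots,c_k$.*

*Proof.* Let $\omega\in\mathbb R^k$ list a basis of $\sum\mathbb Qb_j$, and write $b_j=r_j\cdot\omega$ with $r_j\in\mathbb Q^k$. The set $\{\ell: r_j\cdot\ell>0\text{ for all }j\}$ is an open neighbourhood of $\omega$. Choose in it a basis $\ell_1,\dots,\ell_k$ of $\mathbb R^k$ with barycentre $\omega$. After a small perturbation, the $\ell_i$ are rational and $\omega=\sum c_i\ell_i$ with all $c_i>0$.

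Then $b_j=\sum_i(r_j\cdot\ell_i)c_i$ has positive rational coefficients. The $\mathbb Q$-span of the $k$ numbers $c_i$ contains all the $b_j$, so the $c_i$ are independent. Now divide the $c_i$ by a common denominator of the coefficients. ∎

**Lemma 2.** *Every nonzero $x\in O$ equals $t^\gamma u$ with $\gamma\ge0$, $u\in O$ and $u(0)\ne0$.*

*Proof.* By Lemma 1, $x=G(t^{c_1},\dots,t^{c_k})$ with $G$ a $\mathcal Q$-germ and the $c_i>0$ independent over $\mathbb Q$. By quasianalyticity the Taylor series of $G$ is nonzero. By Dickson's lemma, its support has finitely many componentwise minimal elements $\alpha^0,\dots,\alpha^r$. Number them so that $\alpha^0\cdot c<\alpha^j\cdot c$ for $j\ge1$.

Apply Lemma 1 to the $c_i$ and the numbers $(\alpha^j-\alpha^0)\cdot c$, $j\ge1$. We obtain a positive independent tuple $c'$ and a matrix $M$ over $\mathbb N$ with $c=Mc'$. Independence of $c'$ gives $(\alpha^j-\alpha^0)M\ge0$ componentwise.

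Put $G'(y)=G(y^{M_1},\dots,y^{M_k})$, where the $M_i$ are the rows of $M$. Then $x=G'(t^{c'})$. The map $\alpha\mapsto\alpha M$ is injective on $\mathbb N^k$, because $(\alpha M)\cdot c'=\alpha\cdot c$. So, with $\beta=\alpha^0M$, the Taylor series of $G'$ is $y^\beta$ times a unit.

If $y_i$ divides the Taylor series of a $\mathcal Q$-germ, then the restriction of the germ to $\{y_i=0\}$ is flat, hence zero. The germ is therefore divisible by $y_i$ in $\mathcal Q$. Repeating this gives $G'=y^\beta U$ with $U$ a $\mathcal Q$-germ and $U(0)\ne0$. ∎

**Lemma 3.** *$H$ is a field. Each nonzero element is asymptotic to some $at^\gamma$ with $a\neq0$, and the bounded elements form $O$. If $h:\mathbb R^n\to\mathbb R$ is definable in $\mathbb R_{\mathcal Q}$ and $x\in H^n$, then $h\circ x\in H$.*

*Proof.* The reciprocal and the roots are $\mathcal Q$-functions on $(0,\infty)$. Together with Lemma 2, this gives the first two assertions and shows that $H$ contains the roots of its positive elements.

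Each element of $H$ has eventually constant sign. So $x(t)$ is eventually outside $[-1,1]^n$ or eventually inside it. In the second case $x\in O^n$, and $g\circ x\in O$ for every $\mathcal Q$-function $g$ defined near the cube. Thus $H$ is closed under all $\mathcal L$-terms. It follows that $x(t)$ eventually stays in one piece of the partition in Fact 1, and hence $h\circ x\in H$. ∎

We repeatedly use one form of definable choice: the lexicographically least point of a nonempty compact set in a definable family depends definably on the parameters.

## 3. Tameness implies transfer

**Proof of (1)⇒(2).** Let $\mathcal Q$ be the system of smooth functions locally definable in $\mathbb R_{\mathcal S}$. It is quasianalytic by Fact 2 and contains $\mathcal S$. So Lemma 3 applies to every function definable in $\mathbb R_{\mathcal S}$, extended by zero outside its domain. This includes every defect.

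We use induction on $\varphi$. Defects are Lipschitz, so the condition $d_\varphi(x(t))=o(t)$ is the same for all $B$-valued representatives of $x$.

For atomic formulas the assertion restates the definitions of equality and order. The case of $\wedge$ is immediate. For $\varphi_1\vee\varphi_2$, both germs $d_{\varphi_i}(\tilde x(t))$ lie in $H$. Their minimum is therefore eventually equal to one of them, and it is $o(t)$ exactly when one of them is.

Let $\varphi(x)$ be $\exists y\in I\,\psi(x,y)$. Choose a definable $h:B\to I$ such that $h(x)$ minimizes $d_\psi(x,\cdot)$. For $x\in{}^\bullet B$, Lemma 3 gives $h\circ\tilde x\in O$, so this germ represents a point $y^*\in{}^\bullet I$. For every $y\in{}^\bullet I$ and small $t$,
$$d_\varphi(\tilde x(t))=d_\psi\big(\tilde x(t),h(\tilde x(t))\big)\le d_\psi(\tilde x(t),\tilde y(t)).$$
If $\psi(x,y)$ holds for some $y$, the left side is $o(t)$ by induction. Conversely, if the left side is $o(t)$, then $\psi(x,y^*)$ holds by induction.

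For $\forall y\in I\,\psi$, choose a maximizer, which reverses the inequality. If $d_\varphi(\tilde x(t))=o(t)$, then $\psi(x,y)$ holds for every $y\in{}^\bullet I$. Conversely, $\psi(x,y^*)$ implies $d_\varphi(\tilde x(t))=o(t)$. ∎

**Proof of (2)⇒(3)⇒(4).** The defect of a sentence is a constant, which is $o(t)$ exactly when it is zero. Statement (4) is a special case of (3). ∎

## 4. Transfer implies tameness

We construct a quasianalytic system containing $\mathcal S$. The difficulty is that quotients and derivatives of terms need not be terms. Moreover, the equation $xz=g(x)$ says nothing about $z$ at $x=0$. We describe such functions by systems of equations with an extra parameter $\varepsilon$. At $\varepsilon=t$, these systems determine the function up to a fixed infinitesimal order.

**Definition.** Let $g$ be smooth near a box $B$. A *certificate for $g$ on $B$* consists of numbers $\varepsilon_0>0$ and $0<\delta\le1$, a box $W$, and a finite tuple $P(x,\varepsilon,w)$ of terms defined on $B\times[0,\varepsilon_0]\times W$, such that:

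* **(C1)** For all real $(x,\varepsilon)\in B\times[0,\varepsilon_0]$ there is $w\in W$ with $P(x,\varepsilon,w)=0$ and $w_1=g(x)$.
* **(C2)** If $x\in{}^\bullet B$, $w\in{}^\bullet W$ and $P(x,t,w)=0$ in ${}^\bullet\mathbb R$, then $v(w_1-g(x))\ge\delta$.

We call $w_1$ the *output*. A certificate remains valid when $B$, $\varepsilon_0$ or $\delta$ is made smaller. So finitely many certificates may be assumed to share $\varepsilon_0$ and $\delta$.

Let $\mathcal C(U)$ consist of the smooth functions on $U$ that have a certificate on some box neighbourhood of each point. These sets form sheaves.

**Lemma 4.** *For every $\mathcal S$, the system $\mathcal C$ contains all terms and satisfies all axioms of a quasianalytic system except possibly the last.*

*Proof.* **Terms.** A term $g$ is certified by $w_1=g(x)$, with $W$ an interval containing $g(B)$.

**Composition.** Consider $g\circ h$ near $a$, where $g$ and the components $h_i$ belong to $\mathcal C$. Take a certificate $P$ for $g$ on a box neighbourhood $B'$ of $h(a)$. Take certificates $P_i$ for the $h_i$ on a box neighbourhood $B$ of $a$ with $h(B)\subseteq B'$. With a further unknown $y\in B'$, use the system
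$$P_i(x,\varepsilon,w^i)=0,\qquad y_i=w^i_1\quad(\text{all }i),\qquad P(y,\varepsilon,w)=0,$$
with output $w_1$. Condition (C1) is clear. A Fermat solution at $\varepsilon=t$ satisfies $v(y-h(x))\ge\delta$ and $v(w_1-g(y))\ge\delta$. Now (V2) gives (C2). In particular, each $\mathcal C(U)$ is an algebra.

**Inversion.** Let $g$ be a diffeomorphism with components in $\mathcal C$, and let $h$ be its inverse. Take certificates $P_i$ for the $g_i$ on a box neighbourhood $B'$ of a point $a$. Let $B\subseteq g(B')$ be a box neighbourhood of $g(a)$. For $x\in B$ and an unknown $y\in B'$, use
$$P_i(y,\varepsilon,w^i)=0,\qquad w^i_1=x_i\quad(\text{all }i),$$
with output $y_j$. Taking $y=h(x)$ gives (C1) for $h_j$. A Fermat solution at $\varepsilon=t$ satisfies $v(g(y)-x)\ge\delta$. Hence $v(y-h(x))\ge\delta$ by (V2).

Inverting $(x,y)\mapsto(x,xy)$ shows that $1/x$ belongs to $\mathcal C$ away from $0$. So the stalks of $\mathcal C$ are local rings.

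**Division.** Suppose $g\in\mathcal C(U)$ vanishes on $\{x_i=c\}$. Then $g=\ell h$ with $\ell(x)=x_i-c$ and $h$ smooth. Given $a\in U$, take a certificate $P$ for $g$ on a box neighbourhood $B'$ of $a$. Choose:

* a smaller box neighbourhood $B$ of $a$ and $\eta_0>0$ with $B+[0,\eta_0]e_i\subseteq B'$;
* a Lipschitz constant $L$ for $h$ on $B'$;
* an integer $k\ge2/\delta$.

The unknowns are the output $z$, ranging over an interval containing $h(B)$, together with $\eta\in[0,\eta_0]$, $u\in[-L,L]$ and $w,w'\in W$. Writing $y=x+\eta e_i$, use the system
$$\begin{gathered}\eta^k=\varepsilon,\qquad P(x,\varepsilon,w)=0,\qquad P(y,\varepsilon,w')=0,\\ w_1=\ell(x)\,z,\qquad w'_1=\ell(y)\,(z+\eta u).\end{gathered}$$
For real $0\le\varepsilon\le\min(\varepsilon_0,\eta_0^k)$, take $z=h(x)$, $\eta=\varepsilon^{1/k}$, and $u\in[-L,L]$ with $h(y)=h(x)+\eta u$. Then (C1) for $P$ supplies $w$ and $w'$. This proves (C1).

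Now take a Fermat solution at $\varepsilon=t$. Then $v(\eta)=1/k$, and (C2) for $P$ gives
$$v\big(\ell(x)(z-h(x))\big)\ge\delta,\qquad v\big(\ell(y)(z+\eta u-h(y))\big)\ge\delta .$$
Since $\ell(y)-\ell(x)=\eta$, at least one of $v(\ell(x))$ and $v(\ell(y))$ is at most $1/k$. By (V1) and $2/k\le\delta\le1$, it follows that
$$v(z-h(x))\ge1/k\quad\text{or}\quad v(z+\eta u-h(y))\ge1/k .$$
Also $v(\eta u)\ge1/k$, and $v(h(y)-h(x))\ge1/k$ by (V2). So $v(z-h(x))\ge1/k$ in both cases. This is (C2), with $1/k$ in place of $\delta$.

**Differentiation.** Divide $g(x+se_i)-g(x)$ by $s$, and substitute $s=0$. ∎

**Lemma 5.** *If (4) holds, every member of $\mathcal C$ that is flat at a point vanishes near that point.*

*Proof.* Suppose not. Restricting to a line segment gives $f\in\mathcal C$, defined near $[0,1]$, that is flat at $0$ and has $f(1)\ne0$. The flat points of $f$ form a closed set, so there is a largest one in $[0,1]$. After an affine substitution, we may assume that $0$ is the only flat point in $[0,1]$.

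The zeros of $f$ in $(0,1]$ are then isolated, hence at most countable. Choose $c\in(0,1)$ that is not a ratio of two of them. The function
$$G(y)=f(y)^2+f(cy)^2$$
belongs to $\mathcal C$, is flat at $0$, and is positive on $(0,1]$.

Take a certificate $P$ for $G$ on some $[0,b]$ with $0<b\le1$. Consider the system
$$P(y,\varepsilon,w)=0,\qquad w_1=s,$$
with parameters $(\varepsilon,s)\in[0,\varepsilon_0]\times[0,G(b)]$ and unknowns $(y,w)\in[0,b]\times W$. By the intermediate value theorem and (C1), it is solvable for all real parameters. By (4), it has a Fermat solution at $\varepsilon=t$, $s=t^{\delta/2}$.

Then (C2) gives $v(t^{\delta/2}-G(y))\ge\delta$, so $v(G(y))=\delta/2$. But if ${}^\circ y>0$, then $v(G(y))=0$. If ${}^\circ y=0$, then $G(y)=0$ by (V3). Both cases are contradictory. ∎

**Proof of (4)⇒(1).** By Lemmas 4 and 5, $\mathcal C$ is a quasianalytic system containing $\mathcal S$. By Fact 1, $\mathbb R_{\mathcal C}$ is o-minimal and polynomially bounded. So is its reduct $\mathbb R_{\mathcal S}$. This completes the proof of Theorem A. ∎

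## 5. Proofs of Theorems B and C

**Proof of Theorem B.** Take $O$ and $H$ as in §3.

(a) The inclusion $f({}^\bullet A)\subseteq{}^\bullet(f(A))$ is clear. Choose definably a minimizer $h(y)\in A$ of $|f(\cdot)-y|$. Let $y\in{}^\bullet(f(A))$, so that $\operatorname{dist}(\tilde y(t),f(A))=o(t)$. By Lemma 3, $h\circ\tilde y$ represents a Fermat point $x$. Since $A$ is closed, $x\in{}^\bullet A$. By the choice of $h$, we have $f(x)=y$.

(b) Put $\rho=\operatorname{dist}(\cdot,A)$. For $x\in{}^\bullet B$ and $\lambda\ge1$,
$$x\in{}^\bullet A+(D_{\lambda-1})^n\iff\rho(\tilde x(t))=o(t^{1/\lambda}).\tag{$*$}$$
The forward implication is clear. For the converse, apply Lemma 3 to a definable choice of nearest point in $A$.

Since $d_\varphi$ is Lipschitz and vanishes on $A$, we have $d_\varphi\le L\rho$. Thus $(*)$ with $\lambda=1$ and Theorem A(2) give ${}^\bullet A\subseteq\varphi({}^\bullet\mathbb R)$.

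If $A=B$, the remaining claims hold with $\lambda_\varphi=1$. Otherwise the compact set $\{x\in B:\rho(x)=s\}$ is nonempty for small $s>0$. Choose definably a point $\xi(s)$ minimizing $d_\varphi$ on it. By Lemma 3, $\xi\in O^n$ and $d_\varphi(\xi(s))\sim cs^\mu$ with $c>0$. Here $\mu\ge1$, because $d_\varphi\le L\rho$.

The defect is bounded below by a positive constant outside any neighbourhood of $A$. Hence $\rho^\lambda\le Cd_\varphi$ holds on $B$ for some $C$ exactly when $\lambda\ge\mu$. So $\lambda_\varphi=\mu$.

If $\lambda\ge\mu$, the required inclusion follows from Theorem A(2) and $(*)$. If $1\le\lambda<\mu$, consider the Fermat point represented by $\xi(t^{1/\lambda})\in O^n$. Along this curve $d_\varphi=o(t)$ and $\rho=t^{1/\lambda}$. The point therefore lies in $\varphi({}^\bullet\mathbb R)$ but not in ${}^\bullet A+(D_{\lambda-1})^n$. ∎

**Proof of Theorem C.** Choose a real $\theta>0$ with $\theta\le\min(v(x-a),v(r))$, and an integer $N>1/\theta$. Let $\varphi'$ be obtained from $\varphi$ by replacing the function in each atomic formula of $\psi$ by its Taylor polynomial of degree $N$ at $(a,b)$.

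At the points $(\tilde x(t),b+\tilde r(t)u)$, each function changes by $O(t^{N\theta})=o(t)$, uniformly in $u\in[-1,1]^m$. This has two consequences.

* For every $u\in{}^\bullet([-1,1]^m)$, each atomic formula keeps its truth value at $(x,b+ru)$. So $\varphi(x,r)$ and $\varphi'(x,r)$ are equivalent in ${}^\bullet\mathbb R$.
* The defects of $\varphi$ and $\varphi'$ along $(\tilde x,\tilde r)$ differ by $o(t)$.

The formula $\varphi'$ contains only polynomials, and the empty family is tame. Theorem A(2) gives the first equivalence. By Lemma 3, $d_{\varphi'}(\tilde x(t),\tilde r(t))/t$ has a limit in $[0,\infty]$. This gives the second. ∎

## 6. Consequences

### The section hypothesis

In Giordano's general transfer theorem, the smooth section is used only to prove $f({}^\bullet Z)={}^\bullet(f(Z))$ for open $Z$ [G1, §10.1]. Both sides carry the subspace structure, so it suffices to compare their underlying sets. For manifolds, either condition below can therefore replace the section.

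**Corollary D.** *Let $f:M\to N$ be a smooth map of manifolds, and let $Z\subseteq M$ and $f(Z)\subseteq N$ be open. Then $f({}^\bullet Z)={}^\bullet(f(Z))$ in each of the following cases.*

*(a) Each $c\in f(Z)$ has a preimage $b\in Z$ such that, in charts and for some $\theta>0$, every $c'$ near $c$ has a preimage within distance $|c'-c|^\theta$ of $b$.*

*(b) $f$ is an open analytic map of analytic manifolds.*

*Proof.* Only the inclusion $\supseteq$ needs proof. Let $x$ have standard part $c\in f(Z)$, and work in charts.

In case (a), take $r=t^\gamma$ with $0<\gamma<\min(1,\theta\,v(x-c))$. The defect of $\exists u\in[-1,1]^m\ f(b+ru)=x$ vanishes along $(\tilde x,\tilde r)$ for small $t$. Apply Theorem C.

In case (b), let $A\subseteq Z$ be a small box neighbourhood of a preimage of $c$. Then $f(A)$ is a neighbourhood of $c$. By Theorem B(a), $x\in{}^\bullet(f(A))=f({}^\bullet A)$. ∎

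A smooth section of $f|_Z$ gives (a) with $\theta=1/2$. The map $x\mapsto x^3$ satisfies both (a) and (b) and has no smooth section.

Some hypothesis beyond openness is necessary. The map $f(x)=xe^{-1/x^2}$, with $f(0)=0$, is a smooth homeomorphism of $\mathbb R$. Yet $f(x)=t$ has no Fermat solution, by (V3). The statement for all open smooth maps in §3.1 of the arXiv version of [W1] thus requires an additional assumption.

### Existence theorems with Fermat parameters

**Corollary E.** *Let $K=[0,1]^m$ and $p\in{}^\bullet\mathbb R^n$, and let $f$ be smooth near $\{{}^\circ p\}\times K$. Put $g=f(p,\cdot)$ and $g_0=f({}^\circ p,\cdot)$.*

*(a) If $f$ is real-valued and $\{f\}$ is tame, then $g$ attains a maximum on ${}^\bullet K$.*

*(b) Let $f$ take values in $\mathbb R^m$. Suppose that, on ${}^\bullet K$, we have $g_i\le0$ where $y_i=0$ and $g_i\ge0$ where $y_i=1$. Then $g$ has a zero in ${}^\bullet K$ under either of these conditions:*

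* *the components of $f$ form a tame family;*
* *for each zero $b\in K$ of $g_0$ there is $N\ge1$ with $|g_0(y)|\ge|y-b|^N$ for $y\in K$ near $b$.*

*Proof.* Let $B$ be a small box neighbourhood of ${}^\circ p$.

(a) Transfer the sentence $\forall q\in B\ \exists y\in K\ \forall y'\in K\ \ f(q,y')\le f(q,y)$.

(b) Writing $f_i$ for $f_i(q,y)$, let $\psi(q,y)$ be
$$\bigwedge_i\Big(0\le y_i\le1\ \wedge\ \big[f_i=0\ \vee\ (y_i=0\wedge f_i\ge0)\ \vee\ (y_i=1\wedge f_i\le0)\big]\Big).$$
For real $q\in B$, this says that $y$ is a fixed point of $y\mapsto\pi(y-f(q,y))$, where $\pi$ is the nearest-point projection onto $K$. A real solution exists by Brouwer's theorem. By the sign conditions, every Fermat solution of $\psi(p,y)$ is a zero of $g$. In the tame case, Theorem A(3) supplies one.

In the second case, choose real solutions $y(t)$ of $\psi(\tilde p(t),y)$. We have $f(\tilde p(t),\cdot)-g_0=O(t^\theta)$ uniformly on $K$, for some $\theta>0$. Taking standard parts shows that $g_0$ also satisfies the sign conditions. Each of the three alternatives in $\psi$ then gives $(g_0)_i(y(t))=O(t^\theta)$.

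Along some sequence $t_j\to0$, the points $y(t_j)$ converge to a zero $b$ of $g_0$. The hypothesis gives $|y(t_j)-b|\le t_j^\gamma$ for some $\gamma\in(0,1]$ and all large $j$. Apply Theorem C to $\exists u\in[-1,1]^m\ \psi(p,b+ru)$ with $r=t^\gamma$. ∎

Part (b) is a higher-dimensional counterpart of Wu's intermediate value theorem [W2]. Applied to $y-g(y)$, it shows that every self-map of ${}^\bullet K$ given by analytic functions with Fermat parameters has a fixed point.

### Sharpness of the syntax

The restrictions on formulas in Theorem A are needed even for polynomials. The following sentences are true in $\mathbb R$ and fail at $x=t$:
$$\forall x\in[0,1]\ (x=0\vee x^2>0),\qquad\forall x\in[0,1]\ \exists y\ (x=0\vee xy=1).$$
So strict inequalities, negation and unbounded existential quantifiers cannot be admitted.

In the other direction, Theorem C with $m=0$ shows that purely universal sentences transfer for all smooth functions. The existential quantifiers in condition (4) therefore cannot be dropped.
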